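# Dynamic Staffing without a Forecast Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner hires workers over time from shrinking pools while forecasts of a final demand improve. The Bayesian optimal policy needs a complete model of how the forecasts will evolve. Feng, Manshadi, Niazadeh and Neyshabouri (2025) replace that model by adversarial prediction intervals and find a minimax optimal policy when the intervals never miss. We ask how much is lost, against the Bayesian optimum itself, by having no model.

Our main result is an online algorithm that sees only the current predictive distribution of each station's demand. For every forecast process and every system of $n$ packing constraints on hiring, its expected cost is at most 13 times the Bayesian optimum, plus an $\eta$ fraction of the problem's cost scale. For a fixed ratio of understaffing to overstaffing cost, it uses $O(\log(n/\eta))$ times the supply, and the logarithm in $1/\eta$ is necessary. When capacities are replaced by hiring costs of bounded degree, it is constant-competitive with no extra supply and no additive term. We then consider a planner who knows only how accurate each day's forecast is. A linear program gives the exact minimax policy for one station when intervals can miss, with arbitrary dependence across days. Under the standard Gaussian model of forecast evolution, the same program is constant-competitive against the Bayesian optimum with any supply factor above 2. No factor below 2 suffices.

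## 1. Introduction

The newsvendor places one order against one forecast. When orders can be spread over time, the forecast is revised between them. The classical approach specifies the law of these revisions and solves a dynamic program (Hausman 1969, Heath and Jackson 1994, Wang et al. 2012). The resulting policy is the natural benchmark, but it is rarely available. A forecasting system reports what it believes today, and seldom reports the law of what it will believe next week. Even with that law, the dynamic program must track every supply pool and every demand location.

**Staffing with sequential forecasts.** Feng et al. (2025) study this difficulty in last-mile delivery. Workers are hired irrevocably for an operating day, from pools that shrink as the day approaches. Early hires risk overstaffing, and late hires may be unavailable. The authors model forecasts as adversarial intervals of known widths. They show that a linear program, followed by an online *emulator*, minimizes the worst-case cost. In their experiments this policy is competitive with Bayesian policies.

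Their theory leaves two matters open. First, minimax optimality gives no comparison with the Bayesian optimum, which may be far smaller than the minimax cost. Second, exact optimality requires intervals that never miss. Undetected misses are handled by a union bound over the horizon. This leads to our question.

> *Can a planner with no model of forecast evolution compete with the optimal policy of a planner who knows the model exactly?*

**Our main contributions.** The answer is yes, with extra supply whose order we determine. Let $\chi$ be one plus the largest ratio of understaffing to overstaffing cost.

> **(Informal) Main Result.** One online algorithm, using only current per-station forecasts, is constant-competitive against the Bayesian optimum for every forecast process. It needs $O(\chi\log(n/\eta))$ times the supply and loses an additive $\eta$ fraction of the cost scale.

This is Theorem 1. It allows any number of stations and any dependence across stations and days. Its guarantee does not depend on the horizon. The algorithm hires whole workers, tolerates inexact forecasts, and extends to random worker departures (Section 3.4). With polynomial hiring costs in place of capacities, it has a purely multiplicative guarantee (Theorem 2). The factors $\log(1/\eta)$ and $\chi$ are each necessary (Theorem 3).

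Section 4 considers a planner who has no predictive distribution and knows only the accuracy of each forecast.

- For one station, a linear program gives the exact minimax cost when intervals can miss (Theorem 4). The base-model theorem of Feng et al. is the case of zero misses. For intervals with a common miscoverage level, the minimax cost has a closed form (Corollary 1).
- For a class of processes containing the Gaussian martingale model, this policy is constant-competitive against the Bayesian optimum, for any number of stations. In the Gaussian model, the extra supply needed has a sharp threshold at factor 2 (Theorem 5).

The closest earlier guarantees of this kind concern a single product or a single stopping decision. Levi et al. (2007, 2008) give 2-approximations for single-item inventory control under arbitrary forecast evolution. Ma and Tzamos (2023) compete with a learner who knows the signal structure in a stopping problem. In our setting many stopping decisions compete for resources that are shared across stations and days.

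### 1.1 Summary of our Techniques

**Bookings.** We split demand into units. A unit that is probably needed may wait only if it books a future hiring opportunity. Bookings raise resource prices, as in online load balancing (Aspnes et al. 1997), so future congestion becomes visible today. Each unit books the latest opportunity that costs at most twice the cheapest one. Its successive prices therefore grow geometrically.

**Randomized balancing.** When a booking comes due, a coin balances the risk of an unneeded hire against the price of another booking. The coin is in the spirit of Levi et al. (2007) and Ma and Tzamos (2023). Bookings let us apply it when prices are created by all the other units.

**A soft upper endpoint.** The emulator of Feng et al. follows the smallest upper endpoint seen so far, so one bad interval can halt hiring. We let demand exceed an endpoint at a penalty. The penalties are dual prices of the accuracy guarantees, and single-switch adversaries certify that they are optimal.

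### 1.2 Practical & Managerial Insights

Miscoverage does not accumulate over the horizon. Suppose costs are symmetric and every day has a 95% interval. Then the minimax cost moves only one tenth of the way from its value with perfect coverage toward its value with no forecasts, whatever the horizon.

More broadly, our results bound the value of a forecast model in units of supply. The constants are not optimized, and we report no experiments. Appendix A discusses further related work.

## 2. Preliminaries

**Setting & notations.** There are stations $j\in[m]$, hiring days $t\in[T]$, and resources $i\in[n]$. An *option* $o$, from a finite set, specifies a station, a day, and a nonzero load vector $a_o\in\mathbb R_+^n$ per worker hired. A plan $x\ge0$ gives the number of hires through each option. It is *$\beta$-feasible* if $\sum_o a_{oi}x_o\le\beta$ for all $i$.

Let $z_{jt}$ be the number of workers hired for station $j$ through day $t$, with $z_{j0}=0$. Demand $d$ is revealed on day $T+1$, and
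$$\operatorname{cost}(x,d)=\sum_j \Big[C_j(z_{jT}-d_j)^+ + c_j(d_j-z_{jT})^+\Big],$$
where $c_j,C_j>0$. Write $\chi_j=1+c_j/C_j$ and $\chi=\max_j\chi_j$.

In the model of Feng et al., pool $i$ has $s_i$ workers, of whom a fraction $\rho_{it}$ remains available on day $t$. Hiring from that pool on that day is an option with load $1/(\rho_{it}s_i)$ on resource $i$. A wage budget is one more resource. Eligibility restrictions simply remove options.

**Forecast processes.** A *forecast process* is a random demand vector $d$ together with a filtration $\mathcal F_0\subseteq\dots\subseteq\mathcal F_T$, where $\mathcal F_0$ is trivial. The *Bayesian optimum* $\mathrm{OPT}$ is the infimum of the expected cost over adapted policies that are always 1-feasible. These policies know the process and may hire fractionally.

**Timeline.** The planner knows the options and costs in advance. On day $t$ she receives a forecast and irrevocably hires through day-$t$ options. Her coins are independent of the process.

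### 2.1 Discussion on the Model Primitives

**What the planner sees.** In Section 3 she sees the conditional law of each $d_j$ given $\mathcal F_t$. She knows nothing about dependence between stations or about when information will arrive. In Section 4 she sees intervals or point forecasts, and knows only their marginal accuracy.

**The objective.** Our cost counts mismatch only, so $\mathrm{OPT}$ can be tiny or zero even when demand is large. This is why hard capacities make multiplicative guarantees delicate.

**Extra supply.** A $\beta$-feasible policy has $\beta$ times the benchmark's supply. If a base workforce is committed in advance, the results apply to the residual demand and supply.

## 3. Competitive Algorithm under an Unknown Forecast Process

Throughout this section, $d_j$ is an integer in $[0,D_j]$. Put
$$b_j=\min\{c_j,C_j\},\qquad W=\sum_j b_jD_j.$$
Up to a factor 2, $W$ is the minimax cost with ample supply and no forecasts.

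### 3.1 Warmup: A Single Unit of Demand

Consider one worker who may be needed, and suppose hiring options carry prices. Three observations motivate the algorithm.

**Observation (i).** Prices must reflect intentions as well as past hires. A thousand units may all wait for ten slots tomorrow, and no price based on past hires would warn them. We therefore make a waiting unit book a slot.

**Observation (ii).** Suppose the cheapest remaining option has price $q$, and the unit books the *latest* option with price at most $2q$. Every later option then costs more than $2q$. So the unit's total spending on bookings is within a constant of its last quote.

**Observation (iii).** Let $v$ be the expected overstaffing cost of hiring now, and let $q$ be the quote for waiting longer. Hiring with probability $\min\{1,q/v\}$ costs $\min\{q,v\}$ in expectation. If the benchmark is still waiting, we charge this to the price it will face. If it has already hired, we charge it to its overstaffing. The algorithm need not know which case holds.

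### 3.2 Staffing via Bookings

Station $j$ has *units* $u=(j,y)$ for $y\in[D_j]$. For a fixed unit we drop the station index from $c,C,b$ and write
$$B=\mathbf 1\{d_j\ge y\},\qquad p_t=\Pr(B=1\mid\mathcal F_t),\qquad v_t=C(1-p_t).$$
The unit is *likely* on day $t$ if $cp_t\ge v_t$. The definitions give
$$\text{likely}\Rightarrow \chi_jp_t\ge1\ \text{ and }\ v_t\le b;\qquad \text{unlikely}\Rightarrow v_t>b/2;\qquad c\le\chi_jb\le2c. \tag{1}$$

The algorithm takes a potential $\Phi:\mathbb R_+^n\to\mathbb R_+$ that is a sum of convex nondecreasing functions, one per resource. It maintains a *booked load* $\ell$, initially zero. The *price* of option $o$ is $\Phi(\ell+a_o)-\Phi(\ell)$.

Booking $o$ adds $a_o$ to $\ell$. An unused booking lapses after its day, but its load is never removed. Hence prices never decrease. A unit is *open* until it is hired or abandoned.

> **Algorithm 1: Book-or-Hire.** On day $t$, process in a fixed order each open, likely unit that holds no booking for a later day. In each step below, the *quote* $q$ is the lowest price in the stated *window*, or $\infty$ if the window is empty.
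>
> 1. **Entry step**, if the unit holds no booking for day $t$. The window consists of its station's options on days $\ge t$. If $q\ge b$, abandon the unit. Otherwise book the latest option in the window with price at most $2q$.
> 2. **Renewal step**, if the unit now holds a booking for day $t$. The window consists of its station's options on days $>t$. Hire through the booked option with probability 1 if $q\ge v_t$, and with probability $q/v_t$ otherwise. If no hire is made, book the latest option in the window with price at most $2q$.

Each unit takes at most $2T$ steps, so the running time is polynomial in the instance size and $\sum_jD_j$. Every hire uses a distinct booking, so the actual load is at most $\ell$.

**Theorem 1.** *Suppose all $a_{oi}\le1$, and let $\eta\in(0,1]$. Run Algorithm 1 with*
$$\Phi(\ell)=\frac{\eta W}{n}\sum_i e^{\ell_i/(9\chi)}.$$
*It is always $9\chi\ln(5n/\eta)$-feasible. For every forecast process, its expected cost is at most $13\,\mathrm{OPT}+\eta W/2$.*

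The condition $a_{oi}\le1$ says that each option can supply at least one worker.

**Theorem 2.** *Remove the capacities, and add to the objective the hiring cost $\sum_i(\sum_oa_{oi}x_o)^{k_i}$, where $1\le k_i\le k$. Run Algorithm 1 with $\Phi(\ell)=\sum_i\ell_i^{k_i}$. For every forecast process, its expected total cost is at most $(37\chi k)^k$ times that of the best adapted policy that hires whole workers.*

Both theorems follow from one lemma.

**Lemma 1.** *Let $x^*$ be an adapted policy with expected mismatch cost $M^*$. Let $\ell$ be the final booked load of Algorithm 1, and put*
$$\Pi=\mathbb E\sum_ox_o^*\big(\Phi(\ell+a_o)-\Phi(\ell)\big).$$
*Then $\Phi(\ell)\le\Phi(0)+4W$ always. Moreover,*
$$\mathbb E\,\Phi(\ell)\le\Phi(0)+4\chi\Pi+12M^*,\qquad \mathbb E\operatorname{cost}\le2\chi\Pi+7M^*. \tag{2}$$

#### 3.2.1 Proof of Lemma 1

**Step 1: splitting the benchmark into units.** Lay out the benchmark's hires for station $j$ chronologically, as consecutive segments of $(0,z^*_{jT}]$. Draw an independent $\omega$ uniformly from $(0,1)$. Say that the benchmark hires unit $(j,y)$ through option $o$ if $y-\omega$ lies in the segment of $o$.

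Let $\tau$ be the day of this hire and $P_u$ the final price of its option. If there is no hire, set $\tau=\infty$ and $P_u=0$. Define
$$O_u=\mathbb E\big[C(1-B)\mathbf 1\{\tau<\infty\}\big],\qquad U_u=\mathbb E\big[cB\mathbf 1\{\tau=\infty\}\big].$$
Averaging over $\omega$, which the algorithm does not use, gives
$$\sum_u(O_u+U_u)\le M^*,\qquad \sum_u\mathbb EP_u\le\Pi. \tag{3}$$

Charge the algorithm $C$ for each unneeded unit it hires and $c$ for each needed unit it does not hire. These charges sum to at least its cost. Also, $\Phi(\ell)-\Phi(0)$ equals the sum of all booking prices. So it suffices to study one unit $u$.

Let $\mathcal G_t$ be generated by $\mathcal F_t$, $\omega$, and all coins through day $t$. Then $\mathbb E[B\mid\mathcal G_t]=p_t$, and $\tau$ is a stopping time of $(\mathcal G_t)$.

**Step 2: quotes double.** Suppose a step with quote $q$ books an option on day $t'$. Every option of the station after day $t'$ then has price above $2q$. The next window of the unit contains only such options, so its next quote exceeds $2q$.

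Every step other than the unit's last makes a booking. By (1), a step that makes a booking has $q<b$. Write $X=\min\{q,b\}$ for each step. It follows that
$$\sum_{\text{steps}}X\le3b,\qquad\text{and the unit's booking prices sum to at most }4b. \tag{4}$$
This proves the first claim of the lemma.

**Step 3: steps at which the benchmark is still waiting.** An entry step on day $t$ is *late* if $\tau\ge t$. A renewal step on day $t$ is *late* if $\tau>t$. All other steps are *early*. This classification is $\mathcal G_t$-measurable.

If $\tau<\infty$, the benchmark's option lies in the window of every late step. So all late quotes are at most $P_u$, and by doubling they sum to at most $2P_u$. If $\tau=\infty$, we use (4). Together with $\chi_jb\le2c$, this gives
$$S:=\chi_j\,\mathbb E\Big[B\sum_{\text{late}}X\Big]\le2\chi\,\mathbb EP_u+6U_u. \tag{5}$$
Steps occur only on likely days, when $\chi_jp_t\ge1$. Conditioning on $\mathcal G_t$ therefore gives
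$$\mathbb E\sum_{\text{late}}X\le\chi_j\,\mathbb E\Big[B\sum_{\text{late}}X\Big]. \tag{6}$$
Inequality (6) also holds with both sums restricted to late renewals.

**Step 4: steps after the benchmark has hired.** Consider an entry step on day $t\ge2$. The unit was unlikely on day $t-1$. Otherwise it would have ended that day hired, abandoned, or holding a booking for a day $\ge t$.

Let $\sigma$ be the first day $\ge\tau$ on which the unit is unlikely, and let $E=\{\sigma\le T\}$. An early entry implies $E$. Since $\sigma$ is a stopping time,
$$\mathbb E[v_\sigma\mathbf 1_E]=\mathbb E[C(1-B)\mathbf 1_E]\le O_u.$$
On $E$ we have $v_\sigma>b/2$ and $v_\sigma>cp_\sigma$. Therefore
$$b\Pr(E)\le2O_u,\qquad \mathbb E[cB\mathbf 1_E]\le O_u. \tag{7}$$

Now consider any renewal step. Averaged over its coin, its expected overstaffing charge is $\min\{q,v_t\}\le X$. Its expected booking price is at most $2\min\{q,v_t\}$, because it books only when $q<v_t$. A hire at an early renewal is also a hire of the benchmark. Hence
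$$\mathbb E\sum_{\text{early renewals}}\min\{q,v_t\}=\mathbb E\big[C(1-B)\mathbf 1\{\text{hired at an early renewal}\}\big]\le O_u. \tag{8}$$

**Step 5: adding up.** The expected booking prices are bounded as follows.

- Late steps contribute at most $2S$, by (6).
- Early renewals contribute at most $2O_u$, by (8).
- Early entries contribute at most $4b\Pr(E)\le8O_u$, by (4) and (7).

By (5), the total is at most $4\chi\,\mathbb EP_u+12(O_u+U_u)$.

The mismatch charges are bounded as follows.

- Hires at late renewals and abandonment at a late entry together contribute at most $S$. For hires, use (6). At abandonment $X=b$, so $cB\le\chi_jBX$.
- Hires at early renewals contribute at most $O_u$, by (8).
- Abandonment at an early entry contributes at most $O_u$, by (7).
- A unit still open after day $T$ was unlikely on day $T$, because a renewal on that day has quote $\infty$. It contributes at most $\mathbb E\min\{cp_T,v_T\}$. This is at most $O_u+U_u$, since the benchmark's decision is $\mathcal G_T$-measurable.

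The total is at most $2\chi\,\mathbb EP_u+7(O_u+U_u)$. Summing over units and using (3) proves (2). ∎

#### 3.2.2 Proofs of Theorems 1 and 2

*Proof of Theorem 1.* We have $\Phi(0)=\eta W$, so $\Phi(\ell)\le5W$. This gives $\ell_i\le9\chi\ln(5n/\eta)$ for all $i$.

Let $x^*$ be 1-feasible and put $\gamma=9\chi$. For $a\in[0,1]$,
$$e^{a/\gamma}-1\le\frac a\gamma\Big(1+\frac1\gamma\Big)\le\frac a{8\chi}.$$
Since $\sum_oa_{oi}x^*_o\le1$, we get $\Pi\le\mathbb E\Phi(\ell)/(8\chi)$. The first inequality in (2) now gives $\mathbb E\Phi(\ell)\le2\eta W+24M^*$. The second gives
$$\mathbb E\operatorname{cost}\le\tfrac14\mathbb E\Phi(\ell)+7M^*\le13M^*+\eta W/2.$$
Take the infimum over $x^*$. ∎

*Proof of Theorem 2.* Let $x^*$ be integral, with load $\ell^*$ and expected hiring cost $H^*$. Increments of a convex function are superadditive, so $\Pi\le\mathbb E[\Phi(\ell+\ell^*)-\Phi(\ell)]$.

Put $\alpha=1/(16\chi k)$ and $K=\alpha^{1-k}$. By convexity,
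$$(\ell_i+\ell_i^*)^{k_i}\le(1-\alpha)^{1-k_i}\ell_i^{k_i}+\alpha^{1-k_i}(\ell_i^*)^{k_i}\le\Big(1+\frac1{8\chi}\Big)\ell_i^{k_i}+K(\ell_i^*)^{k_i}.$$
Thus $\Pi\le\mathbb E\Phi(\ell)/(8\chi)+KH^*$. By (2), the expected hiring cost is at most $8\chi KH^*+24M^*$, and the expected mismatch cost is at most $4\chi KH^*+13M^*$. Their sum is at most $(37\chi k)^k(H^*+M^*)$. ∎

### 3.3 The Extra Supply Is Necessary

**Theorem 3.** *Let $\varrho,\beta\ge1$ and $0<\eta\le1/8$. Suppose a $\beta$-feasible algorithm has expected cost at most $\varrho\,\mathrm{OPT}+\eta W$ for every forecast process, on all one-pool instances with common costs $c,C$.*

*(a) If $c=C$ and the algorithm sees only the conditional laws of $d$ to date, then*
$$\beta\ge\frac18\left\lfloor\frac{\ln(1/(4\eta))}{\ln(16\varrho+2)}\right\rfloor.$$

*(b) If the algorithm sees only the conditional laws of the individual $d_j$, then $\beta\ge c/(20\varrho C)$.*

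The proof is in Appendix B.1. For fixed $\chi$, Theorem 1 therefore has the optimal order whenever $n\le\mathrm{poly}(1/\eta)$.

### 3.4 Inexact Forecasts and Random Departures

**Proposition 1.** *Run Algorithm 1 with arbitrary adapted estimates $\hat p_t\in[0,1]$ in place of $p_t$. The feasibility guarantee is unchanged. The cost bounds in Theorems 1 and 2 increase by at most an absolute constant times $\sum_u(c+C)\,\mathbb E\max_t|\hat p_t-p_t|$.*

Feng et al. ask about removing their fluid approximation, so that hires are integral and workers leave at random. In that model, each remaining worker of pool $i$ leaves on day $t$ with probability $\alpha_{it}$, independently of everything else. Thus $\rho_{it}=\prod_{t'\le t}(1-\alpha_{it'})$.

**Proposition 2.** *Suppose $\rho_{it}s_i\ge1$ whenever $\rho_{it}>0$, and put $\beta=9\chi\ln(5n/\eta)$. Run the algorithm of Theorem 1 with pools of size $\lceil4\beta s_i\rceil$, skipping any hire from an empty pool. Its expected cost is at most $13\,\mathrm{OPT}'+\eta W$. Here $\mathrm{OPT}'$ is the optimum for pools of size $s_i$, among policies that know the process and observe departures.*

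Both proofs are in Appendix B.2.

## 4. Minimax Optimal Algorithm under Fallible Predictions

Demand is now real-valued and hires may be fractional. We describe one station and omit its index.

The planner is given a range $[L_0,R_0]$ with $L_0\ge0$ and width $\Delta_0$. She also receives a finite list of intervals. Interval $[L_k,R_k]$ arrives on day $t_k$ and has width at most $w_k$. Its *score* is
$$S_k=C\,\psi_k\big((L_k-d)^+\big)+c\,\psi_k\big((d-R_k)^+\big),$$
where $\psi_k$ is concave and nondecreasing on $[0,\infty)$, with $\psi_k(0)=0$. The choice $\psi_k(r)=\mathbf 1\{r>0\}$ measures cost-weighted miscoverage. The choice $\psi_k(r)=r$ measures newsvendor loss.

Let $S_0=C(L_0-d)^++c(d-R_0)^+$. An adversary chooses any joint law of demand and intervals with $\mathbb ES_k\le\varepsilon_k$ for every $k$, including $k=0$.

### 4.1 Optimal Staffing via a Soft Emulator

Let $Z_t$ denote the cumulative hires of a plan $x$. Let $\mathcal R=\{0,\Delta_0\}\cup\{w_k:w_k<\Delta_0\}$. Sums over $k$ below exclude $k=0$. Consider the following program, over $\beta$-feasible plans $x$ and $\Gamma,\lambda\ge0$:
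$$
\begin{aligned}
\min\quad&\varepsilon_0+\Gamma+\sum_k\varepsilon_k\lambda_k\\
\text{s.t.}\quad&c(R_0-Z_T)\le\Gamma,\\
&C(Z_t-R_0+r)\le\Gamma+C\sum_{k:\,t_k\le t}\lambda_k\psi_k\big((r-w_k)^+\big)\qquad t\in[T],\ r\in\mathcal R.
\end{aligned}\tag{LP}
$$
With several stations, each has its own $\Gamma$, $\lambda$ and constraints. The plan is shared and the objectives are added.

> **Algorithm 2: Soft Emulator.** Solve (LP). On day $t$, compute
> $$\hat R_t=\max_{y\le R_0}\Big[y-\sum_{k:\,t_k\le t}\lambda_k\psi_k\big((y-R_k)^+\big)\Big].$$
> Raise the staffing level to $z_t=\max\{z_{t-1},\,Z_t-R_0+\hat R_t\}$ by executing a fraction of the plan's day-$t$ hires.

The bracket is convex between consecutive endpoints $R_k$, and increasing to the left of all of them. So its maximum is attained at $R_0$ or at some $R_k$.

**Theorem 4.** *Algorithm 2 is $\beta$-feasible, and its worst-case expected cost is at most the value of (LP). For one station, no $\beta$-feasible policy has a smaller worst-case expected cost, even with randomization.*

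*Proof.* **Feasibility.** The sequence $\hat R_t$ is nonincreasing and at most $R_0$. Hence $z_t-z_{t-1}\le Z_t-Z_{t-1}$.

**Upper bound.** We show that on every outcome the station's cost is at most $S_0+\Gamma+\sum_k\lambda_kS_k$.

For understaffing, take $y=\min\{d,R_0\}$ in the definition of $\hat R_T$. With the first constraint, this gives
$$d-z_T\le(d-R_0)^++\Gamma/c+\sum_k\lambda_k\psi_k\big((d-R_k)^+\big).$$

For overstaffing, the case $z_T=0$ is covered by $S_0$. Otherwise $z_T=Z_t-R_0+\hat R_t$ for some $t$. Let $y$ attain $\hat R_t$, and put $r=(y-\max\{d,L_0\})^+\in[0,\Delta_0]$. The second constraint holds at this $r$, by convexity between consecutive points of $\mathcal R$. Also,
$$(r-w_k)^+\le(y-R_k)^++(L_k-d)^+,$$
and $\psi_k$ is nondecreasing and subadditive. Therefore
$$
\begin{aligned}
z_T-d&\le(L_0-d)^++Z_t-R_0+r-\sum_{t_k\le t}\lambda_k\psi_k\big((y-R_k)^+\big)\\
&\le(L_0-d)^++\Gamma/C+\sum_k\lambda_k\psi_k\big((L_k-d)^+\big).
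\end{aligned}
$$
Taking expectations proves the bound.

**Lower bound.** Fix a policy. Let $x$ be its expected plan on the *top history*, in which interval $k$ is $[R_0-w_k,R_0]$. Consider these scenarios.

- The top history with $d=R_0$. All scores are zero, and the policy's expected cost is at least $c(R_0-Z_T)$.
- For $t\in[T]$ and $r\in\mathcal R$: demand $d=R_0-r$, the top history through day $t$, and the exact interval $\{d\}$ afterward. Score $k$ equals $C\psi_k((r-w_k)^+)\mathbf 1\{t_k\le t\}$. The policy's expected cost is at least $C(Z_t-R_0+r)$.

With $x$ fixed, (LP) has one constraint per scenario. Its dual chooses scenario weights of total at most 1, with each expected score at most $\varepsilon_k$. It maximizes the weighted sum of the cost bounds just listed. Put any remaining weight on the first scenario. By duality, the policy's expected cost under this law is at least the value of (LP) minus $\varepsilon_0$.

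Finally, with probability $\zeta$ use instead the demand $R_0+\varepsilon_0/(c\zeta)$ and exact intervals. Hires are bounded, so this adds $\varepsilon_0$ in the limit $\zeta\to0$. ∎

The next corollary treats ordinary marginal coverage, the guarantee that conformal prediction provides. Its proof is in Appendix B.3.

**Corollary 1.** *Consider one station with $d\in[L_0,R_0]$ always and $\Pr(d\notin[L_k,R_k])\le\delta_k$.*

*(a) If $c\le C$, the minimax cost is the value of (LP) with indicator scores, $\varepsilon_0=0$ and $\varepsilon_k=C\delta_k$. If $c>C$, it lies between that value and $c/C$ times it.*

*(b) Suppose there is one interval per day and every $\delta_k$ equals $\delta$. Let $\Gamma^*$ be the minimax cost at $\delta=0$, and let $\Gamma_0=cC\Delta_0/(c+C)$. For all $c$ and $C$, the minimax cost is*
$$\Gamma^*+\min\Big\{1,\frac{(c+C)\delta}{\min\{c,C\}}\Big\}\,(\Gamma_0-\Gamma^*)^+.$$

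### 4.2 The Price of Knowing Only Accuracy

Fix a forecast process with integrable demands and $\mathbb Ed_j\ge0$. Write $\mu_t=\mathbb E[d\mid\mathcal F_t]$ for each station.

A second planner sees only point forecasts $\hat\mu_t$, with $\hat\mu_0=\mu_0$. She knows that, for each station and each $t\in\{0,\dots,T\}$, both tails of $\hat\mu_t-d$ are at most the corresponding tails of $\mu_t-d$ under the process. Otherwise the joint law is adversarial. Let $V_\beta$ be her minimax cost with $\beta$-feasible policies.

For $\theta,A\ge1$, call the process *$(\theta,A)$-balanced* if, for every station, every $t\in\{0,\dots,T\}$ and every $r\ge0$, almost surely
$$C\Pr(\mu_t-d>\theta r)+c\Pr(d-\mu_t>\theta r)\le AC\Pr(\mu_t-d>r\mid\mathcal F_t). \tag{9}$$
If each station's forecast error is symmetric and independent of the current information, the process is $(1,\chi)$-balanced. This includes the additive Gaussian martingale model, with any correlation between stations.

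**Theorem 5.** *(a) For every $(\theta,A)$-balanced process and every $\beta>2\theta$,*
$$V_\beta\le\max\left\{\beta,\ \frac{4\theta A}{(1-\sqrt{2\theta/\beta})^2}\right\}\mathrm{OPT}.$$
*Algorithm 2, with interval widths on a grid of mesh $\eta$, attains this bound up to an additive $\eta\sum_jC_j$.*

*(b) For every $\beta<2$, the ratio $V_\beta/\mathrm{OPT}$ is unbounded over Gaussian processes with independent revisions, one station, one pool, and $c=C=1$.*

*Proof of (a).* Fix a 1-feasible adapted policy $x^*$. For one station, put
$$O=\mathbb E(z_T^*-d)^+,\qquad U=\mathbb E(d-z_T^*)^+,\qquad g_t=\mathbb E(z_T^*-z_t^*).$$
Jensen's inequality gives
$$\mathbb E(\mu_t-z_t^*)^+\le\mathbb E(d-z_t^*)^+\le g_t+U. \tag{10}$$

**The input to (LP).** Use the range $[0,R]$ with $R=\beta\mu_0$. Since $\beta-1\ge\theta$, integrating (9) at $t=0$ gives $c\,\mathbb E(d-R)^+\le\theta AC\,\mathbb E(-d)^+$. Also $\mathbb E(-d)^+\le O$. Thus the expected range score is at most $2\theta A\cdot CO$.

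On each day use intervals centered at $\hat\mu_t$, of widths $\eta,2\eta,\dots,\lceil R/\eta\rceil\eta$, with indicator scores. The expected score at width $w$ is at most
$$\varepsilon_t(w)=C\Pr(\mu_t-d>w/2)+c\Pr(d-\mu_t>w/2).$$

**A feasible solution.** Put $G_t=\min\{R,\beta(g_t+U)\}$. By (10), $G_0=R$. The levels $Z_t=R-G_t$ have increments at most $\beta(g_{t-1}-g_t)$. They are therefore realized, at all stations at once, by a plan below $\beta\,\mathbb Ex^*$.

For $w\in[G_T,R)$, let $t(w)$ be the first day with $G_t\le w$. Assign $w$ to the day-$t(w)$ interval whose width is $w$ rounded up to the grid. Let $\lambda_k$ be the Lebesgue measure assigned to interval $k$, and let $\Gamma=cG_T+C\eta$.

Every $w\in[G_t,r-\eta)$ is assigned to an interval that arrives by day $t$ and has width below $r$. So constraint $(t,r)$ holds. The station's objective is at most
$$2\theta A\cdot CO+\beta cU+C\eta+\int_{G_T}^R\varepsilon_{t(w)}(w)\,dw. \tag{11}$$

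**Bounding the integral.** Let $\kappa=\sqrt{2\theta/\beta}$ and $t=t(w)$. Since $G_t\le w<R$, we have $g_t+U\le w/\beta$. By (10) and Markov's inequality, the $\mathcal F_t$-measurable event $\mu_t-z_t^*\le\kappa w/(2\theta)$ has probability at least $1-\kappa$.

On this event, $\mu_t-d>w/(2\theta)$ implies $z_T^*-d>(1-\kappa)w/(2\theta)$. Applying (9) with $r=w/(2\theta)$ gives
$$\varepsilon_{t(w)}(w)\le\frac{AC}{1-\kappa}\Pr\Big(z_T^*-d>\frac{(1-\kappa)w}{2\theta}\Big).$$
The integral is therefore at most $2\theta A\cdot CO/(1-\kappa)^2$. Substitute this into (11), sum over stations, and apply Theorem 4. ∎

Part (b) is proved in Appendix B.4. Doubling an averaged policy under symmetry goes back to Bertsimas and Goyal (2010). Here the comparison is in mismatch cost alone, and it holds uniformly in the horizon.

## 5. Conclusion & Future Directions

Current forecasts alone suffice to compete with the Bayesian optimum under every forecast process, at a logarithmic price in supply. Under Gaussian forecast evolution, marginal accuracy alone suffices, and the supply threshold is 2.

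**Future research.** We do not know whether joint predictive distributions can remove the factor $\chi$ from Theorem 1, or whether $\log n$ is needed for constant $\eta$. The exact minimax cost under ordinary coverage remains open when $c>C$ and the miscoverage levels differ. Our results also do not cover releasing workers after they are hired.

## Appendix A. Further Related Work

*Cost balancing.* Levi et al. (2008) obtain ratio 2, without extra supply, for one product with separate capacities in each period. We do not improve that case. Levi et al. (2017) treat serial systems. Theorem 3 shows that extra supply becomes unavoidable for a planner without a model once a single pool is shared across days.

*Online packing.* Exponential and polynomial potentials come from Awerbuch et al. (1993, 1995) and Aspnes et al. (1997). Alon et al. (2005) minimize rejections using preemption. In these models a request is certain when it arrives. Ours may turn out to be unneeded, and choosing when to serve it is part of the problem.

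*Known correlated processes.* Cetin et al. (2025) approximate optimal online packing policies using a simulator of the process. Kesselheim et al. (2026) obtain competitive algorithms from posteriors of the offline optimum under a known prior. Algorithm 1 uses neither a simulator nor a prior over forecast paths.

*Robust decisions with predictions.* Chen et al. (2025) give a minimax framework for sequential prediction intervals, including multi-period ordering. Xin and Goldberg (2022) study worst-case martingale demand. Wang and Dobriban (2026) solve the one-shot minimax problem for a prediction set with a coverage guarantee, and Corollary 1(b) is a sequential counterpart for staffing. The single-switch adversary and the emulator in Section 4 build directly on Feng et al. (2025). The penalized endpoint resembles the information state of minimax control (Başar and Bernhard 1995).

## Appendix B. Missing Proofs

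For one station and one pool with loads $a_1\le\dots\le a_T$, set $a_0=0$. We will use the identity
$$\sum_{t=1}^Ta_t(Z_t-Z_{t-1})=\sum_{t=0}^{T-1}(a_{t+1}-a_t)(Z_T-Z_t). \tag{12}$$

### B.1 Proof of Theorem 3

**(a)** Normalize $c=C=1$. Let $Q=8\varrho+1$, and let $N$ be the floor in the statement. We may assume $N\ge1$.

Put $D=2^N$, $g_t=2^{N-t}$, $L_t=D-g_t$ and $T=N+1$. The load of a hire on day $t+1$ is $1/(2g_t)$, for $0\le t\le N$. Demand equals $L_t$ with probability $\pi_t=Q^{t-N}/(4g_t)$, for $t\in[N]$. Otherwise it equals $D$, which has probability at least $1/2$.

We define one process for each $k\in[N]$. For $1\le t<k$, day $t+1$ reveals whether $d=L_t$. Day $k+1$ reveals $d$.

In process $k$, the benchmark can hire $L_k$ workers on day 1 and $(d-L_k)^+$ on day $k+1$. Each step uses load at most $1/2$. Hence
$$\mathrm{OPT}\le\sum_{t<k}\pi_tg_t\le\frac{\pi_kg_k}{8\varrho}.$$
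The choice of $N$ gives $\eta W\le\pi_1g_1/8$. So the algorithm's expected cost in process $k$ is at most $\pi_kg_k/4$.

Let $Z_t$ be the algorithm's expected staffing level in process $N$ when $d=D$. Through day $k$, this history of conditional laws coincides with the history in process $k$ when $d=L_k$. Therefore $Z_k\le L_k+g_k/4$. The cost bound in process $N$ also gives $Z_T\ge D-1/8$.

Thus $Z_T-Z_k\ge g_k/2$ for all $k\in[N]$. Since $a_{k+1}-a_k=1/(4g_k)$, identity (12) shows that the expected load on this history is at least $N/8$.

**(b)** Normalize $C=1$ and assume $c\ge1$, since otherwise the claim is trivial. Take $m=\lceil4\beta\rceil$ stations with $D_j=1$. The load of a hire is $1/m$ on day 1 and $1$ on day 2. Demand is revealed on day 2.

In the first process, one uniformly random station needs a worker. In the second, all stations need one with probability $1/m$, and otherwise none does. The day-1 marginals agree, so the algorithm makes the same expected number $z$ of day-1 hires in both.

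In the first process $\mathrm{OPT}=0$. Hence $z(1-1/m)\le\eta m$, and so $z\le m/4$. In the second process $\mathrm{OPT}\le m$, while the algorithm pays at least $(c/m)(m-z-\beta)\ge c/2$. Therefore $c/2\le(\varrho+\eta)m\le10\varrho\beta$. ∎

### B.2 Proofs of Propositions 1 and 2

*Proof of Proposition 1.* Statements (1), (4) and (5) do not use correctness of the probabilities. Correctness is used only to replace $\mathbb E[p_tY]$ by $\mathbb E[BY]$, or conversely, for nonnegative $\mathcal G_t$-measurable weights $Y$.

This happens in (6), with total weight at most $3\chi_jb\le6c$. It also happens on day $\sigma$, on the day of hiring, and on day $T$, each time with total weight at most $c+C$. With $\hat p_t$, each of these replacements has error at most $6(c+C)\,\mathbb E\max_t|\hat p_t-p_t|$.

Both inequalities in (2) thus gain an absolute constant times the stated error. Section 3.2.2 multiplies that term only by absolute constants. ∎

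*Proof of Proposition 2.* Consider one pool, on the days with $\rho_t>0$, and put $\rho_0=1$. Let $x_t$ be the number of hires on day $t$, and let $A_t$ be the number of workers remaining after them.

For any policy, condition on the forecast process. Then $A_t/\rho_t+\sum_{t'\le t}x_{t'}/\rho_{t'}$ is a martingale. Averaging a benchmark policy over departures therefore gives an adapted 1-feasible fractional policy. By convexity its cost is no larger, so $\mathrm{OPT}\le\mathrm{OPT}'$.

For our algorithm, condition on the process and the coins. Its intended hires are then fixed and satisfy $\sum_tx_t/\rho_t\le\beta s$. Put $u_t=1/(2s\rho_t)\le1/2$, so that $u_{t-1}=(1-\alpha_t)u_t$. Run the recursion $A_t=\mathrm{Bin}(A_{t-1},1-\alpha_t)-x_t$ until $A_t$ first becomes negative. The binomial generating function shows that
$$Y_t=(1-u_t)^{A_t}\prod_{t'\le t}(1-u_{t'})^{x_{t'}}$$
is a nonnegative martingale.

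Initially $Y_0\le e^{-2\beta}$. At a shortage, $Y_t\ge\exp(-2\sum_{t'}u_{t'}x_{t'})\ge e^{-\beta}$. So each pool runs short with probability at most $e^{-\beta}$. Shortages add expected cost at most
$$ne^{-\beta}\sum_jc_jD_j\le ne^{-\beta}\chi W\le\eta W/2.$$
Combine this with Theorem 1. ∎

### B.3 Proof of Corollary 1

**(a)** Indicator scores satisfy $S_k\le\max\{c,C\}\mathbf 1\{\text{miss}\}$, which gives the upper bounds. In the lower-bound scenarios of Theorem 4, intervals miss only because demand lies below them. Their miss probabilities are therefore $\mathbb ES_k/C$, which gives the lower bound.

**(b)** Index the intervals by day, and put $\bar\Delta_t=\min\{\Delta_0,w_1,\dots,w_t\}$. Theorem 4 with zero misses provides a plan with
$$Z_t\le R_0-\bar\Delta_t+\Gamma^*/C,\qquad Z_T\ge R_0-\Gamma^*/c.$$

For $\Gamma=\max\{\Gamma^*,\Gamma_0\}$, trim this plan to total $(R_0-\Gamma/c)^+\le L_0+\Gamma/C$. With $\lambda=0$ it is feasible in (LP). So the minimax cost is at most $\max\{\Gamma^*,\Gamma_0\}$.

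Now suppose $\Gamma^*<\Gamma_0$, and put $G=\Gamma^*(1/c+1/C)<\Delta_0$. Trim the plan to total $R_0-\Gamma^*/c$. Set $e_t=\max\{\bar\Delta_t,G\}$ and $\lambda_t=e_{t-1}-e_t$, with $e_0=\Delta_0$. Then $Z_t-R_0\le\Gamma^*/C-e_t$.

Fix $r\in(e_t,\Delta_0]$. The days $t'\le t$ with $\lambda_{t'}>0$ and $e_{t'}<r$ have $w_{t'}<r$, and their weights sum to at least $r-e_t$. So this solution is feasible with $\Gamma=\Gamma^*$. Its value is at most
$$\Gamma^*+\max\{c,C\}\,\delta(\Delta_0-G)=\Gamma^*+\frac{(c+C)\delta}{\min\{c,C\}}(\Gamma_0-\Gamma^*).$$

For the lower bound, every policy costs at least $\Gamma^*$ under some law with no misses. Consider also the law in which $d=R_0$ with probability $C/(c+C)$ and $d=L_0$ otherwise, while every interval is the likelier endpoint. Under it every policy costs at least $\Gamma_0$, and the miss probability is $\min\{c,C\}/(c+C)$. Mixing the two laws gives the stated value when $\Gamma^*<\Gamma_0$. Otherwise the first law suffices. ∎

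### B.4 Proof of Theorem 5(b)

Choose $\kappa\in(0,1)$, $M>1$ and $T$ such that
$$\beta(T+\sqrt T)<2\kappa T(1-1/M).$$
Put $s_t=M^{-t}$ for $t\in[T]$, and $s_{T+1}=0$. The load of a day-$t$ hire is $a_t=1/((T+\sqrt T)s_t)$.

Let $d=\mu_0+\sum_t\xi_t$, where $\mu_0=\sum_ts_t$. The revision $\xi_t\sim N(0,\sigma^2s_t^2)$ is independent of the others and is revealed on day $t$. We let $\sigma\to0$.

**The Bayesian planner.** She hires $(s_t+\xi_t)^+$ workers on day $t$ while supply lasts. Her cost is zero unless some $\xi_t<-s_t$ or $\sum_t\xi_t/s_t>\sqrt T$. This event has probability at most $(T+1)e^{-1/(2\sigma^2)}$. Hires are bounded, and each moment of $d$ stays bounded as $\sigma\to0$. Hölder's inequality therefore gives
$$\mathrm{OPT}\le\exp\Big(-\frac{1-o(1)}{2\sigma^2}\Big).$$

**The robust planner.** Put $R=\mu_0+\kappa s_1$. In the top scenario, $\hat\mu_t=R-\kappa s_{t+1}$ for all $t$, and $d=R$. In scenario $t$, for $1\le t<T$, the forecasts agree with the top scenario through day $t$ and are exact afterward, and $d=R-2\kappa s_{t+1}$. In every scenario, $|\hat\mu_{t'}-d|\le\kappa s_{t'+1}$ for $0\le t'\le T$.

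Suppose a $\beta$-feasible policy has expected cost at most $\Gamma$ in all these scenarios. Its expected levels on the top history satisfy $Z_T-Z_t\ge2\kappa s_{t+1}-2\Gamma$ for $0\le t<T$. For $t=0$ this uses $R\ge2\kappa s_1$. By (12),
$$\beta\ge\frac{2\kappa T(1-1/M)}{T+\sqrt T}-2\Gamma a_T.$$
So some scenario costs the policy at least a constant $\Gamma_1>0$ that does not depend on $\sigma$.

The adversary plays that scenario with probability $\zeta=\Pr(N(0,\sigma^2)>\kappa)$. Otherwise it takes $d=\mu_0$ and exact forecasts. The Gaussian error on day $t$ has variance at least $\sigma^2s_{t+1}^2$, so all tail constraints hold. Hence
$$V_\beta\ge\zeta\Gamma_1=\exp\Big(-\frac{\kappa^2+o(1)}{2\sigma^2}\Big).$$
Since $\kappa<1$, the ratio $V_\beta/\mathrm{OPT}$ tends to infinity. ∎
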